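\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\len}{\operatorname{lg}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}[section]
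\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title[Tate cohomology of lattices in base change lifts]{Tate cohomology
of lattices in local base change lifts for ${\rm GL}_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F$ be a $p$-adic field with residue field of order $q$, let $l\neq p$
be any prime, and let $E/F$ be a cyclic extension of $l$-power degree. Let
$\pi$ be an integral generic $l$-adic representation of ${\rm GL}_n(F)$,
with base change lift $\Pi$. We show that, for every Galois stable lattice
in $\Pi$, the difference of the zeroth and the first Tate cohomology is the
Frobenius twist of the whole mod-$l$ reduction of $\pi$. For the Whittaker
lattice, we determine exactly when the first cohomology vanishes. It
vanishes for all $\pi$ if and only if $n<l\cdot o(q)$, where $o(q)$ is the
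order of $q$ modulo $l$. Finally, for odd $l$ and all $\pi$, we exhibit a
lattice in $\Pi$ which has a basis permuted by the Galois group, and whose
Tate cohomology, reduced to $\overline{\mathbb F}_l$, is isomorphic to the
Frobenius twist of the reduction of a lattice in $\pi$. These results
strengthen a theorem of Dhar and Nadimpalli, which identifies the generic
sub-quotient.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a $p$-adic field $F$, and let
$\sigma$ be an automorphism of $G$ of prime order $l\neq p$. Tate
cohomology for $\langle\sigma\rangle$ turns a representation of
$G(F)\rtimes\langle\sigma\rangle$ into mod-$l$ representations of
$G^\sigma(F)$. Treumann and Venkatesh conjectured that this operation
realises local functoriality, up to a Frobenius twist
(\cite[Section 6.3]{TV}). For an irreducible mod-$l$ representation, Feng
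(\cite{Feng1}, \cite{Feng2}) proved that every irreducible sub-quotient of
the Tate cohomology has the predicted semisimple parameter, and Dhar and
Nadimpalli (\cite{DN3}, \cite{DN4}) proved that the Tate cohomology has
finite length. These theorems do not say which representations with the
predicted parameter occur, or how often. For base change on ${\rm GL}_n$,
first studied from this point of view by Ronchetti (\cite{Ron}), the
generic sub-quotient was identified in \cite{DN1} and \cite{DN2}. In this
article we account for all the sub-quotients.

We need some notation to state the results. Let $q$ be the order of the
residue field of $F$, and let $o(q)$ be the order of $q$ modulo $l$. Either
of the primes $l\ne p$ may be $2$. Let $E/F$ be a cyclic extension whose
degree $d>1$ is a power of $l$, let $\Gamma$ be its Galois group, and let
$\Gamma'\subset\Gamma$ be the subgroup of index $l$. For a $\Gamma$-module
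$V$ we put
$$T^i(V)=\widehat H^i(\Gamma/\Gamma',V^{\Gamma'}),\qquad i=0,1.$$
When $d=l$, this is the usual Tate cohomology $\widehat H^i(V)$. Let
$\FF=\overline{\mathbb F}_l$, and let $\cO$ be the ring of integers of a
sufficiently large finite extension $\cK$ of $W(\FF)[1/l]$. If $V$ is a
smooth $\cO[{\rm GL}_n(F)]$-module of finite length, we write $[V]$ for the
sum of its Jordan--H\"older factors divided by the length of $\cO/l\cO$.
This class does not change when $\cO$ is enlarged. If $V$ is free over
$\cO/l\cO$, it is the semisimplification of $V\otimes_\cO\FF$. A superscript
$(d)$ denotes extension of scalars along the automorphism $x\mapsto x^d$ of
$\FF$.

Let $\pi$ be an irreducible integral generic $\cK$-representation of
${\rm GL}_n(F)$, and let $r_l(\pi)$ be its semisimplified reduction. Write
$\pi=\delta_1\times\cdots\times\delta_r$, where the $\delta_j$ are
essentially square integrable with non-increasing exponents, and set
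$$\Pi=\BC(\delta_1)\times\cdots\times\BC(\delta_r),$$
where $\BC$ is base change to $E$. If $\BC(\pi)$ is generic, for instance
if $\pi$ is tempered, then $\Pi=\BC(\pi)$. In general, $\Pi$ is the
standard module with Langlands quotient $\BC(\pi)$. Fix a non-trivial
character $\psi_F$ of $F$ and put $\psi_E=\psi_F\circ\Tr_{E/F}$. The group
$\Gamma$ acts on the Whittaker model $\WW(\Pi,\psi_E)\simeq\Pi$ by
$(\gamma W)(g)=W(\gamma^{-1}g)$. It preserves the Whittaker lattice
$\WW^0(\Pi,\psi_E)$ of $\cO$-valued functions.

The main theorem of \cite{DN2} states that, if $d=l$ and both $l$ and $p$
are odd, then $\widehat H^0(\WW^0(\Pi,\psi_E))$ and $r_l(\pi)^{(l)}$ have
the same unique generic sub-quotient. It is the generic part of the
following identity.

\begin{theorem}\label{euler}
Let $L$ be any ${\rm GL}_n(E)\rtimes\Gamma$-stable lattice in $\Pi$. Then
$T^0(L)$ and $T^1(L)$ have finite length, $T^1(L)$ has no generic
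sub-quotient, and
$$[T^0(L)]-[T^1(L)]=r_l(\pi)^{(d)}.$$
\end{theorem}

Thus every constituent of $r_l(\pi)^{(d)}$ occurs in $T^0(L)$, with at
least the expected multiplicity, and any excess is measured by $T^1(L)$.
For $d=l$, the group $T^1(L)$ is known to vanish when $\Pi$ is cuspidal
(\cite[Theorem 6]{Ron}), and in the banal range $n<o(q)$, where $T^0(L)$ is
also known (\cite[Section 8]{DN1}). It does not vanish in general. We call
$\pi$ {\it exceptional} if there are $\rho$ in the cuspidal support of $\Pi$
and $\gamma\in\Gamma$ such that
$$\rho^\gamma\not\simeq\rho\qquad\text{and}\qquad
r_l(\rho^\gamma)\simeq r_l(\rho).$$

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item $H^1(\Gamma,\WW^0(\Pi,\psi_E))=0$.
\item The lattice $\WW^0(\Pi,\psi_E)$ has an $\cO$-basis which is permuted
by $\Gamma$.
\item The representation $\pi$ is not exceptional.
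\end{enumerate}
They imply that $T^0(\WW^0(\Pi,\psi_E))$ is free over $\cO/l\cO$ and that
\begin{equation}\label{noexcess}
[T^0(\WW^0(\Pi,\psi_E))]=r_l(\pi)^{(d)}.
\end{equation}
When $d=l$, they are equivalent to \eqref{noexcess}. For every $E/F$, the
group ${\rm GL}_n(F)$ has exceptional representations if and only if
$n\geq l\cdot o(q)$.
\end{theorem}

Exceptional representations can be cuspidal. In \cite[Theorem 1.3]{DN3},
the vanishing of $\widehat H^1$ is asserted for cuspidal $\pi$ and all
stable lattices over the maximal unramified extension of $\mathbb Z_l$. The
example in subsection \ref{ex1} shows that this statement needs an
additional hypothesis.

One would like to replace \eqref{noexcess} by an isomorphism of
representations, valid for all $\pi$. For the Whittaker lattices of $\Pi$
and $\pi$, this is false even for an unramified representation of
${\rm GL}_2(F)$ (subsection \ref{ex2}). It becomes true for another natural
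pair of lattices. An integral essentially square integrable representation
$\delta$ has a lattice $\cL(\delta)$, unique up to scaling, whose reduction
has irreducible generic cosocle. We call
$\cS(\pi)=\cL(\delta_1)\times\cdots\times\cL(\delta_r)$ the {\it standard
lattice} of $\pi$. Writing each $\BC(\delta_j)$ as a product of essentially
square integrable representations, in any order, we define $\cS(\Pi)$ in
the same way.

\begin{theorem}\label{standard}
If $E/F$ is ramified quadratic and $q\equiv3\pmod4$, assume that $\pi$ is
not exceptional. In all other cases, and in particular for all odd $l$, let
$\pi$ be arbitrary. Then $\cS(\Pi)$ is $\Gamma$-stable and has a basis
permuted by $\Gamma$. We have $T^1(\cS(\Pi))=0$, and there is an
isomorphism of ${\rm GL}_n(F)$-representations
$$T^0(\cS(\Pi))\otimes_\cO\FF\simeq(\cS(\pi)\otimes_\cO\FF)^{(d)}.$$
\end{theorem}

In the excluded case, $\cS(\Pi)$ need not be $\Gamma$-stable, and we do not
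know whether another lattice can always take its place. We also leave open
whether the isomorphism can be chosen over $\cO/l\cO$.

We now describe the proofs, which use neither Rankin--Selberg theory nor
the results of \cite{DN2} and \cite{Feng2}. We show in Section
\ref{sec_tate} that $T^i$ commutes with the degenerate Whittaker functors
$D_\lambda$, and that these functors detect permutation modules. As in
\cite{DN2}, we then use Helm's universal co-Whittaker module. It identifies
$D_\lambda$ of the dual of the Whittaker lattice with a finite
$\cO$-algebra $A_\lambda$, a quotient of the integral Bernstein center of a
Levi subgroup, on which $\Gamma$ acts by ring automorphisms. If a ring has
a $\Gamma$-fixed $\FF$-point, its $T^0$ is non-zero. For exceptional $\pi$,
some $A_\lambda$ has such a point although the generators of $\Gamma$ have
trace zero on it, and this forces $T^1\neq0$. Theorem \ref{euler} is
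reduced to counting fixed vectors in a basis of $D_\lambda(\Pi)$, once the
supercuspidal case has been deduced from the Shintani identity. For finite
groups, a related lower bound for Tate cohomology in terms of Shintani
descent is due to Cotner (\cite[Section 3]{Cot}). Theorem \ref{standard}
rests on the integrality of the intertwining operators between Galois
conjugate cuspidal representations.

\section{Integral Bernstein center and degenerate Whittaker modules}
In this section, we collect the results that we quote from the literature,
and we determine when exceptional representations exist.

\subsection{}
Let $K$ be $E$ or $F$, and write $G_n(K)={\rm GL}_n(K)$. Let $\fm$ be the
maximal ideal of $\cO$. We fix an isomorphism
$\overline\cK\simeq\mathbb C$, and we enlarge $\cK$ whenever necessary. We
write $\nu=|\det|_K$, and $\times$ denotes normalised parabolic induction.
A {\it lattice} in a $\cK$-representation of finite length is a stable
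admissible $\cO$-submodule which spans it. Haar measures take values in
$\cO$ and give unit volume to open pro-$p$ subgroups.

For a composition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$, let
$P_\lambda=M_\lambda U_\lambda$ be the upper triangular parabolic subgroup,
and let $r_\lambda$ be the normalised Jacquet functor. Let $N_n$ be the
upper unipotent subgroup of $G_n$, with the generic character defined by
$\psi_K$. If $V$ is a smooth $\cO[M_\lambda(K)]$-module, then $V^\tp$
denotes its module of $(N_n\cap M_\lambda,\psi_K)$-coinvariants. For a
smooth $\cO[G_n(K)]$-module $V$, we set
$$D_\lambda(V)=r_\lambda(V)^\tp.$$
These functors are exact and commute with extension of scalars. They are
iterated Bernstein--Zelevinsky derivatives, so $V=0$ if $D_\lambda(V)=0$
for all $\lambda$. The functors $r_\lambda$ and $D_\lambda$ take lattices
to lattices. See \cite[Section 3.1]{EH} and
\cite[Proposition 1.4]{Dat1}.

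By the geometric lemma (\cite{BZ}), the module
$D_\lambda(V_1\times\cdots\times V_r)$ has a natural filtration with graded
pieces
\begin{equation}\label{geom}
D_{\mu^1}(V_1)\otimes\cdots\otimes D_{\mu^r}(V_r),
\qquad \mu^1+\cdots+\mu^r=\lambda,
\end{equation}
where the compositions $\mu^j$ may have zero parts. The identifications are
integrals over unipotent groups attached to permutation matrices. Hence,
for $K=E$, they commute with $\Gamma$.

\subsection{Modular representations}
We use the following facts from \cite[Chapter III]{Vig1}, \cite{Vig2} and
\cite{MS1}. A {\it support} is a finite multiset of supercuspidal
$\FF$-representations. A {\it line} is a set
$\{\sigma\nu^i:i\in\mathbb Z\}$ with $\sigma$ supercuspidal. Its
cardinality divides $l-1$.
\begin{enumerate}
\item[(M1)] Every irreducible $\FF$-representation has a supercuspidal
support, compatibly with induction and Jacquet functors. Each support
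belongs to exactly one generic irreducible representation $\tau$, and
$\dim\tau^\tp=1$.
\item[(M2)] The irreducible cuspidal $\FF$-representations are exactly the
reductions of the integral cuspidal representations. They are generic. If
one of them is not supercuspidal, then its support consists of $l^j$ copies
of one line, for some $j\geq0$.
\item[(M3)] A product of irreducible representations supported on distinct
lines is irreducible.
\item[(M4)] For $\sigma$ supercuspidal, let $Z(\sigma,m)$ be the reduction
of the Zelevinsky representation attached to the segment
$(\tilde\sigma,\dots,\tilde\sigma\nu^{m-1})$, where $\tilde\sigma$ lifts
$\sigma$. The products of the $Z(\sigma,m)$ form a basis of the
Grothendieck group (\cite[Th\'eor\`eme 9.39, Lemme 9.41]{MS1}).
\item[(M5)] Supports correspond bijectively to semisimple
$\FF$-representations of the Weil group $W_K$, compatibly with the local
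Langlands correspondence and reduction (\cite[Theorem 1.6]{Vig3}).
\end{enumerate}
A support for $M_\lambda$ is a tuple $\fs=(\fs_1,\dots,\fs_k)$ of supports
of degrees $\lambda_i$. If $x$ is a virtual $\FF$-representation of
$G_n(K)$, with rational coefficients, let $m_{\lambda,\fs}(x)$ be the
multiplicity in $r_\lambda(x)$ of the generic representation with support
$\fs$.

\begin{lemma}\label{detect}
If $m_{\lambda,\fs}(x)=0$ for all $\lambda$ and $\fs$, then $x=0$.
\end{lemma}
\begin{proof}
Let $I$ be a product of representations $Z(\sigma_j,m_j)$, and attach to
the $j$-th factor the word $(\sigma_j,\dots,\sigma_j\nu^{m_j-1})$. The
Jacquet modules of $Z(\sigma,m)$ are obtained by cutting its word, and
$Z(\sigma,m)^\tp=0$ for $m\geq2$. So $m_{\lambda,\fs}(I)$ is the number of
ways of cutting every word into $k$ consecutive pieces of length at most
one, so that the $i$-th pieces make up $\fs_i$. The lexicographically
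largest possible $\lambda$ arises from a single cutting, in which $\fs_i$
consists of the $i$-th letters of the words. This pair $(\lambda,\fs)$
determines $I$, because the multiplicity of $\sigma\nu^{i-1}$ in $\fs_i$ is
the number of words of length at least $i$ that begin with $\sigma$. If
$x\neq0$, expand it by (M4) and choose a term whose $\lambda$ is largest.
Its coefficient is $m_{\lambda,\fs}(x)$.
\end{proof}

\subsection{The integral Bernstein center}
Let $\cZ_n$ be the center of the category of smooth
$\cO[G_n(K)]$-modules, and let
$\cW_n=\ind_{N_n(K)}^{G_n(K)}\psi_K^{-1}$, with coefficients in $\cO$. Only
finitely many blocks occur in each argument, and we tacitly discard the
others. We use the following results of Helm (\cite[Section 12]{Helm1},
\cite[Sections 5 and 6]{Helm2}).
\begin{enumerate}
\item[(H1)] The $\cO$-algebra $\cZ_n$ is finitely generated. Its
$\FF$-points are the supports of degree $n$, and
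$\cZ_n\otimes\overline\cK$ is the ring of regular functions on Bernstein's
variety of cuspidal supports.
\item[(H2)] The module $\cW_n$ is admissible over $\cZ_n$, and $\cW_n^\tp$
is free of rank one over $\cZ_n$. Every non-zero quotient $V$ of $\cW_n$
has $V^\tp\neq0$.
\end{enumerate}
Put $\cZ_\lambda=\bigotimes_i\cZ_{\lambda_i}$. It acts on $r_\lambda(V)$
and on $D_\lambda(V)$. After inverting $l$, it acts on the piece
\eqref{geom} through the homomorphism to $\bigotimes_j\cZ_{\mu^j}[1/l]$
given by addition of cuspidal supports (\cite{BD}). If $L$ is a lattice for
$M_\lambda(K)$, then $\cZ_\lambda$ acts on $L$ through a finite
$\cO$-algebra. Hence $L=\bigoplus_\ft L_\ft$, where all constituents of
$L_\ft\otimes\FF$ have support $\ft$.

\subsection{Base change}
Base change corresponds to restriction of parameters from $W_F$ to $W_E$
(\cite[Chapter 1]{AC}, \cite{Hen}). Since $\Gamma$ is cyclic, an irreducible
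representation of $W_F$ over an algebraically closed field restricts to the
multiplicity free sum of one $\Gamma$-orbit. For $\rho$ cuspidal, let
$\St_m(\rho)$ be the essentially square integrable subrepresentation of
$\rho\nu^{m-1}\times\cdots\times\rho$. If $\rho_F$ is cuspidal, then
\begin{equation}\label{bcst}
\BC(\St_m(\rho_F))=\St_m(\rho_1)\times\cdots\times\St_m(\rho_h),
\end{equation}
where $\{\rho_1,\dots,\rho_h\}$ is a $\Gamma$-orbit of cuspidal
representations. The representations $\rho_j\nu^i$ are pairwise distinct,
because $\rho^\gamma\simeq\rho\nu^i$ implies $\rho\simeq\rho\nu^{id}$, and
so $i=0$.

By (M5), restriction also defines a map $b$ from supports over $F$ to
$\Gamma$-fixed supports over $E$. It is compatible with $\BC$ and
reduction.

\begin{lemma}\label{binj}
The map $b$ is injective. If $\fs$ has no repeated element, then neither
has $b(\fs)$.
\end{lemma}
\begin{proof}
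Let $\phi$ be a semisimple $\FF$-representation of $W_F$, and let
$w\in W_F$. Then $w^d\in W_E$, and the eigenvalues of $\phi(w)$ are the
unique $d$-th roots of those of $\phi(w^d)$. By Brauer--Nesbitt,
$\phi|_{W_E}$ determines $\phi$. In particular, distinct irreducible
representations restrict to distinct, hence disjoint, $\Gamma$-orbits.
\end{proof}

\begin{lemma}\label{threshold}
The group $G_n(F)$ has exceptional representations if and only if
$n\geq l\cdot o(q)$.
\end{lemma}
\begin{proof}
Let $\pi$ be exceptional. For some $\rho_F$ in its cuspidal support, the
support $\fs$ of $r_l(\rho_F)$ is such that $b(\fs)$ has a repeated
element. By Lemma \ref{binj} and (M2), $\fs$ consists of at least $l$
copies of a line $c$. If $\sigma\in c$ has degree $m$, then
$\sigma\nu^{|c|}\simeq\sigma$, and central characters give
$q^{m|c|}\equiv1\pmod l$. Hence $n\geq lm|c|\geq l\cdot o(q)$.

Conversely, let $E_1=E^{\Gamma'}$, and let $E'$ be its compositum with the
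unramified extension of $F$ of degree $o(q)$. Choose a character $\chi$ of
$E'^\times$, of $l$-power order, which is faithful on the group
$\mu_{l^j}$ of all $l$-power roots of unity in $E'$. Its
${\rm Gal}(E'/F)$-conjugates are distinct. Indeed, if $E_1/F$ is
unramified, then $q$ has order $l\cdot o(q)$ modulo $l^j$. If $E_1/F$ is
ramified, then $o(q)=1$, and a generator of the Galois group multiplies a
suitable uniformiser by a primitive $l$-th root of unity.

So $\phi=\Ind_{W_{E'}}^{W_F}\chi$ is irreducible, of dimension
$l\cdot o(q)$. It is induced from $W_{E_1}$, so its restriction to $W_E$ is
reducible. All constituents of its reduction are characters of $W_F$.
Therefore the distinct constituents of $\phi|_{W_E}$ have the same
reduction, and the cuspidal representation $\rho_F$ with parameter $\phi$
is exceptional. For larger $n$, take
$\rho_F\times1\times\cdots\times1$.
\end{proof}

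\section{Tate cohomology and Jacquet functors}\label{sec_tate}
In this section, we show that the $\Gamma$-module structure of a lattice is
controlled by its degenerate Whittaker modules.

\subsection{}
If $\phi$ is a $\Gamma'$-map between $\cO[\Gamma]$-modules, its relative
trace is $\Tr(\phi)=\sum_{\gamma\in\Gamma/\Gamma'}\gamma\phi\gamma^{-1}$.
By a {\it Smith functor} we mean an $\cO$-linear functor $S$, from
$\cO[\Gamma]$-modules to $\cO$-modules, which commutes with filtered
colimits and kills all relative traces. The functors $T^0$ and $T^1$ are
examples. The values of a Smith functor are killed by $l=\Tr(1)$, and it
vanishes on modules induced from proper subgroups of $\Gamma$. The next
lemma is a form of the Brauer homomorphism of \cite{TV}.

\begin{lemma}\label{brauer}
Let $Q$ be a closed $\Gamma$-stable subgroup of $G_n(E)$, and let $C$ be an
open $\Gamma$-stable pro-$p$ subgroup of $Q$. Give $C$ and $C^\Gamma$
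volume one. Let $V$ be a smooth $\cO[Q\rtimes\Gamma]$-module. Then $S(V)$
is a smooth $Q^\Gamma$-module, and every $\Gamma$-invariant
$f\in C_c^\infty(Q,\cO)$ induces on $S(V)$ the operator defined by
$f|_{Q^\Gamma}$.
\end{lemma}
\begin{proof}
We have $S(V)=\varinjlim S(V^{C_0})$, where $C_0$ runs over the small open
$\Gamma$-stable subgroups of $C$. On $V^{C_0}$, the function $f$ acts by
$[C:C_0]^{-1}\sum_{x\in Q/C_0}f(x)x$. Each $\Gamma$-orbit of size greater
than one in $Q/C_0$ contributes a relative trace. As $C_0$ is pro-$p$, we
have $H^1(\Gamma,C_0)=1$. So the fixed cosets are those in
$Q^\Gamma/C_0^\Gamma$, and $[C:C_0]\equiv[C^\Gamma:C_0^\Gamma]\pmod l$.
\end{proof}

\begin{proposition}\label{jacquet}
Let $V$ be a smooth $\cO[M_\lambda(E)\rtimes\Gamma]$-module and let $S$ be
a Smith functor.
\begin{enumerate}
\item If $C$ is an open $\Gamma$-stable pro-$p$ subgroup, then
$S(V^C)=S(V)^{C^\Gamma}$.
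\item If $U$ is a unipotent $F$-subgroup and $\theta$ is a smooth
$\Gamma$-invariant character of $U(E)$, then the natural map
$S(V)_{U(F),\theta}\to S(V_{U(E),\theta})$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Lemma \ref{brauer} to the characteristic function of $C$.
For (2), write $U(E)$ as an increasing union of $\Gamma$-stable compact
open subgroups $U_j$. Let $e_j$ be the idempotent defined by
$(U_j,\theta)$. Then
\begin{equation}\label{colim}
V_{U(E),\theta}=\varinjlim\big(V\xrightarrow{e_1}V\xrightarrow{e_2}
V\to\cdots\big).
\end{equation}
By Lemma \ref{brauer}, $S(e_j)$ is the idempotent defined by
$(U_j^\Gamma,\theta)$. Now apply $S$ to \eqref{colim}.
\end{proof}

For Tate cohomology in degree $d=l$, the injectivity in (2) is proved in
\cite[Section 3]{DN3}. The restrictions to $F$ of $\psi_E$ and
$\nu_E^{1/2}$ are $\psi_F^d$ and $\nu_F^{d/2}$. Let $r'_\lambda$ and
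$D'_\lambda$ be the functors over $F$ formed with these two characters in
place of $\psi_F$ and $\nu_F^{1/2}$. Then
\begin{equation}\label{commute}
r'_\lambda(S(V))=S(r_\lambda(V)),\qquad
D'_\lambda(S(V))=S(D_\lambda(V)).
\end{equation}
For an $\FF$-representation $\tau$ of $G_n(F)$, we have
$r'_\lambda(\tau^{(d)})=r_\lambda(\tau)^{(d)}$. The Frobenius twist
accounts in the same way for the normalisation of parabolic induction.

\begin{lemma}[cf. {\cite[Proposition 3.3]{TV}}]\label{induction}
Let $Q$ be $N_n$ or $P_\lambda$, and let $V$ be a smooth
$\cO[Q(E)\rtimes\Gamma]$-module. Restriction of functions gives an
isomorphism
$$T^0\big(\ind_{Q(E)}^{G_n(E)}V\big)\simeq\ind_{Q(F)}^{G_n(F)}T^0(V).$$
\end{lemma}
\begin{proof}
The map $G_n\to\mathcal X=Q\backslash G_n$ is Zariski locally trivial over
$F$. So it has a continuous $\Gamma$-equivariant section on $E$-points, and
the induced module is $C_c^\infty(\mathcal X(E),\cO)\otimes V$ as a
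$\Gamma$-module. For a finite $\Gamma$-set $\Omega$, we have
$T^0(\cO^\Omega\otimes V)=\cO^{\Omega^\Gamma}\otimes T^0(V)$. The space
$\mathcal X(E)$ is a disjoint union of inverse limits of finite
$\Gamma$-sets, and its fixed locus is $\mathcal X(F)$. The lemma follows on
passing to the limit.
\end{proof}

\subsection{Permutation modules}
A {\it permutation module} is an $\cO[\Gamma]$-module with an $\cO$-basis
permuted by $\Gamma$. For such a module $V$, we have
$H^1(\Gamma,V)=T^1(V)=0$, and $T^0(V)$ is free over $\cO/l\cO$ on the fixed
basis vectors. In particular, $T^0$ commutes with tensor products of
permutation modules. In finite rank, permutation modules are stable under
duals, and under extensions, since these split. They are also stable under
direct summands, since $\Gamma$ is an $l$-group (see \cite{Bro}).

\begin{proposition}\label{perm}
Let $L$ be a $G_n(E)\rtimes\Gamma$-stable lattice such that every
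$D_\lambda(L)$ is a permutation module. Then $L$ and its smooth dual are
permutation modules, and so are their invariants under any open
$\Gamma$-stable pro-$p$ subgroup $C$.
\end{proposition}
\begin{proof}
Put $M=L^C$. For an $\cO[\Gamma]$-module $V$, let $S(V)$ be the quotient of
$\Hom_\Gamma(M,V)$ by the submodule generated by the relative traces and
the maps which factor through the trivial module $\cO$. This is a Smith
functor which vanishes on permutation modules. By \eqref{commute}, all
$D'_\lambda(S(L))$ vanish, and hence $S(L)=0$. As $M$ is a direct summand
of $L$, we get $S(M)=0$.

So the identity of $M$ is the sum of a relative trace and of a map which
factors through some $\cO^j$. Thus $M$ is a direct summand of
$\Ind_{\Gamma'}^\Gamma(M)\oplus\cO^j$. By induction on $|\Gamma|$,
replacing $F$ by $E^{\Gamma'}$, we may assume that $M$ is a permutation
module for $\Gamma'$. Then it is one for $\Gamma$, and so is its dual.
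Finally, choose a decreasing sequence of such subgroups $C_j$ with trivial
intersection. Then $L$ is a direct sum of $\Gamma$-stable direct summands
of the $L^{C_j}$, and the same holds for its dual.
\end{proof}

Let $\len$ denote the length of an $\cO$-module divided by the length of
$\cO/l\cO$.

\begin{lemma}\label{herbrand}
Let $M$ be an $\cO[\Gamma]$-module, free of finite rank over $\cO$. Then
$\len T^0(M)-\len T^1(M)$ is the average of $\tr(\gamma\mid M)$ over the
generators $\gamma$ of $\Gamma$.
\end{lemma}
\begin{proof}
The difference is a logarithm of the Herbrand quotient of $M^{\Gamma'}$, so
it depends only on $M\otimes\cK$. We may therefore assume that $M$ is a
character. Both sides are then $1$, $-1/(l-1)$ or $0$, according as its
order is $1$, $l$ or greater than $l$.
\end{proof}

\section{Tate cohomology of co-Whittaker lattices}
In this section, we describe the degenerate Whittaker modules of the dual
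of the Whittaker lattice, and we prove the equivalence of the three
conditions in Theorem \ref{criterion}.

\subsection{}
A lattice $L$ is called {\it co-Whittaker} if $L^\tp$ has rank one and
$V^\tp\neq0$ for every non-zero quotient $V$ of $L$. By Nakayama's lemma,
it is enough to check the last condition on the irreducible quotients of
$L\otimes\FF$. A representation has at most one co-Whittaker lattice up to
scaling. Indeed, if $L_1$ and $L_2$ are co-Whittaker and $L_1^\tp=L_2^\tp$,
then $(L_i/L_1\cap L_2)^\tp=0$, so $L_1=L_2$.

Let $\Sigma$ be a representation of $G_n(K)$ whose contragredient
$\Sigma^\vee$ is an integral standard module. By \cite{JS}, $\Sigma^\vee$
embeds in $\Ind_{N_n(K)}^{G_n(K)}\psi_K$. The pairing
$$\langle f,W\rangle=\int_{N_n(K)\backslash G_n(K)}f(g)W(g)\,dg$$
then gives a surjection $\cW_n\otimes\cK\to\Sigma$. Let $\cL(\Sigma)$ be
the image of $\cW_n$. The center acts on $\Sigma$ through an $\cO$-valued
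character, so (H2) shows that $\cL(\Sigma)$ is a co-Whittaker lattice. Its
dual lattice is $\WW^0(\Sigma^\vee,\psi_K)$. An endomorphism of $\Sigma$
which vanishes on $\Sigma^\tp$ is zero, so $\End(\Sigma)=\cK$.

Suppose that $K=E$ and that the class of $\Sigma$ is $\Gamma$-stable. Then
each of $\Sigma$ and $\Sigma^\vee$ has exactly one extension to
$G_n(E)\rtimes\Gamma$ for which $\Gamma$ acts trivially on the top
derivative. We call it {\it normalised}. On $\Sigma^\vee$, it is the action
on Whittaker functions. We give $\Sigma$ the dual action, for which
$\cW_n\to\cL(\Sigma)$ is equivariant. The case $\lambda=(n)$ of Proposition
\ref{algebra} will show that it is normalised.

\begin{lemma}[cf. {\cite[Theorem 2.2]{BH}}]\label{gg}
There is an isomorphism
$r_\lambda(\cW_n)\simeq\bigotimes_i\cW_{\lambda_i}$, which is
$\Gamma$-equivariant when $K=E$.
\end{lemma}
\begin{proof}
Filter $\cW_n$ by the double cosets $N_nwP_\lambda$. Unless the coset is
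open, $wU_\lambda w^{-1}$ contains a simple root subgroup of $N_n$, and the
graded piece has no $U_\lambda$-coinvariants. On the open coset,
integration over $U_\lambda$ identifies the coinvariants with an unramified
twist of the module compactly induced from a generic character of the lower
unipotent subgroup of $M_\lambda$. Multiplication by an unramified
character and left translation by an element of $M_\lambda(F)$ identify
this with $\bigotimes_i\cW_{\lambda_i}$. Every step commutes with $\Gamma$.
\end{proof}

Let $A_\lambda(\Sigma)$ be the image of $\cZ_\lambda$ in
$\End_\cO(D_\lambda(\cL(\Sigma)))$. It is a commutative $\cO$-algebra, free
of finite rank.

\begin{proposition}\label{algebra}
The module $D_\lambda(\cL(\Sigma))$ is free of rank one over
$A_\lambda(\Sigma)$. If $K=E$ and $\Sigma$ is $\Gamma$-stable, it has a
$\Gamma$-invariant generator. In that case
$D_\lambda(\cL(\Sigma))\simeq A_\lambda(\Sigma)$ as $\Gamma$-modules.
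\end{proposition}
\begin{proof}
By Lemma \ref{gg} and (H2), the module is a quotient of the cyclic
$\cZ_\lambda$-module $\bigotimes_i\cW_{\lambda_i}^\tp$. This gives the
first assertion. For the second, it suffices to find, for each support
$\ft$, a generator of the $\ft$-component which is fixed by the stabiliser
of $\ft$. Indeed, we can then choose one $\ft$ in each orbit and add up the
translates.

Replacing $\Gamma$ by this stabiliser, which we may suppose non-trivial, we
are reduced to the following claim. If $\ft$ is a $\Gamma$-fixed support of
degree $m$, then some $\Gamma$-invariant element of $\cW_m$ has non-zero
image in $\cW_m^\tp\otimes_{\cZ_m,\ft}\FF$.

Let $\tau$ be the generic representation with support $\ft$. The Whittaker
model of $\tau^\vee$ is $\Gamma$-stable, and its dual is an equivariant
surjection $\cW_m\to\tau$. This identifies
$\cW_m^\tp\otimes_{\ft}\FF$ with the line $\tau^\tp$, on which the
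$l$-group $\Gamma$ acts trivially. By Proposition \ref{jacquet}, the map
$T^0(\tau^\vee)\to T^0((\tau^\vee)^\tp)=\FF$ is onto. So $\tau^\vee$ has a
$\Gamma$-invariant Whittaker function $W$ with $W(1)\neq0$.

Let $C$ be a small $\Gamma$-stable open subgroup. Let $f\in\cW_m$ be right
$C$-invariant and supported on $N_m(E)C$, with $f(1)=1$. Then $f$ is
$\Gamma$-invariant and $\langle f,W\rangle\neq0$. The linear form
$\langle\,\cdot\,,W\rangle$ on $\tau^\Gamma$ factors through $T^0(\tau)$.
Hence the map $T^0(\cW_m)\to T^0(\tau)$ is not zero. By Lemma
\ref{induction} and (H2) for the field $F$, its image has non-zero top
derivative. By \eqref{commute}, the map
$T^0(\cW_m)\to T^0(\tau^\tp)=\tau^\tp$ is therefore not zero. This proves
the claim.
\end{proof}

The reduction of an integral essentially square integrable representation
is supported on a single line. Grouping the factors of $\Sigma$ by lines,
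we write $\Sigma=\prod_c\Sigma_c$, where the product is parabolic
induction. Each $\Sigma_c$ is the contragredient of a standard module.

\begin{lemma}\label{lines}
We have $\cL(\Sigma)\simeq\prod_c\cL(\Sigma_c)$.
\end{lemma}
\begin{proof}
Let $V_c$ be the contragredient of $\cL(\Sigma_c)\otimes\FF$. Its
irreducible subrepresentations are generic, and we must prove the same for
$\prod_cV_c$. By (M3), an irreducible subrepresentation of $\prod_cV_c$ is
a product $\tau=\prod_c\tau_c$ of constituents of the $V_c$. Frobenius
reciprocity gives a non-zero map from a Jacquet module of $\tau$ to
$\bigotimes_cV_c$. By the geometric lemma, $\bigotimes_c\tau_c$ is the only
constituent of this Jacquet module whose $c$-th factor is supported on $c$
for all $c$, and it occurs once. So $\tau_c$ embeds in $V_c$ for each $c$.
Hence each $\tau_c$ is generic, and so is $\tau$.
\end{proof}

\subsection{Cuttings}
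Attach to $\St_m(\rho)$ the word $(\rho\nu^{m-1},\dots,\rho)$. Let $X$ be a
product of such representations. A {\it $\lambda$-cutting} of $X$ is a
division of each of its words into $k$ consecutive pieces, possibly empty,
such that the $i$-th pieces have total degree $\lambda_i$. The letters of
the $i$-th pieces, for $1\le i\le k$, form a cuspidal support for
$M_\lambda$, which we call the {\it content} of the cutting. By
\cite[Section 9]{Zel} and \eqref{geom}, $D_\lambda(X)$ has a filtration
with one-dimensional quotients indexed by the $\lambda$-cuttings, and
$\cZ_\lambda$ acts on each of them through its content.

Now let $X=X_1\times\cdots\times X_r$, where each $X_j$ is integral and of
the form \eqref{bcst}. Give $X$ the action of $\Gamma$ induced from the
normalised actions on the $X_j$. The group $\Gamma$ permutes the words of
each $X_j$, and so it acts on the cuttings of $X$.

\begin{lemma}\label{cuttings}
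The space $D_\lambda(X)$ has a filtration, stable under $\cZ_\lambda$ and
$\Gamma$, whose graded space has a basis $(v_\kappa)$ indexed by the
$\lambda$-cuttings. The center acts on $v_\kappa$ through the content of
$\kappa$, and $\gamma v_\kappa=v_{\gamma\kappa}$. In particular, $\Gamma$
acts trivially on $X^\tp$.
\end{lemma}
\begin{proof}
By \eqref{geom}, we may assume that $r=1$. Then $X$ is irreducible and
generic, so Proposition \ref{algebra} applies to it. Its letters are
pairwise distinct, so distinct cuttings have distinct contents. Hence
$D_\lambda(X)\simeq A_\lambda(X)\otimes\cK=\prod_\kappa\cK$, and we take
for $v_\kappa$ the primitive idempotents.
\end{proof}

The lemma applies to $\Pi$ and $\Pi^\vee$, with their normalised actions.

\begin{remark}\label{trivial}
\rm If every letter of $X$ is $\Gamma$-stable, then $\Gamma$ acts trivially
on each $D_\lambda(X)$. By Proposition \ref{perm}, every stable lattice in
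$X$ is then a permutation module. This is always the case when $n<l$.
\end{remark}

\subsection{}
We can now prove the main result of this section.

\begin{theorem}\label{equiv}
Conditions (1), (2) and (3) of Theorem \ref{criterion} are equivalent.
\end{theorem}
\begin{proof}
It is clear that (2) implies (1). Put $\Sigma=\Pi^\vee$,
$\cL=\cL(\Sigma)$ and $A_\lambda=A_\lambda(\Sigma)$. Whether $\pi$ is
exceptional can be read equally on the letters of $\Sigma$.

\subsubsection{}
Assume (3). Let $c$ be a line, with stabiliser $\Gamma_c$. The $l$-group
$\Gamma_c$ acts on $c$ by translations, and $|c|$ is prime to $l$, so it
acts trivially. If $\rho$ is a letter of $\Sigma_c$, then $\Gamma_c$ fixes
the support of the generic representation $r_l(\rho)$. Hence it fixes
$r_l(\rho)$, and by (3) it fixes $\rho$. By Remark \ref{trivial} and
Proposition \ref{algebra}, applied to $\Gamma_c$, this group acts trivially
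on every algebra $A_\mu(\Sigma_c)$.

By Lemma \ref{lines}, \eqref{geom} and Proposition \ref{algebra}, the
module $D_\lambda(\cL)$ has a filtration whose graded pieces are free of
rank one over the algebras
$$B_\mu=\bigotimes_cA_{\mu^c}(\Sigma_c),\qquad\mu=(\mu^c)_c,\quad
\sum_c\mu^c=\lambda.$$
The center acts on such a piece through the homomorphism
$\cZ_\lambda\to B_\mu[1/l]$ given by addition of cuspidal supports. It
preserves the piece, so its image lies in $B_\mu$. If $\ft=(\ft_i)$ occurs
in $B_\mu$, then the part of $\ft_i$ on the line $c$ has degree $\mu^c_i$.
So distinct pieces have no support in common, and the filtration splits.
Since $D_\lambda(\cL)$ is cyclic over $\cZ_\lambda$, we conclude that
\begin{equation}\label{factor}
A_\lambda=\prod_\mu\ \bigotimes_cA_{\mu^c}(\Sigma_c).
\end{equation}
Addition of cuspidal supports is symmetric and commutes with $\Gamma$.
Hence $\gamma$ acts on the right hand side of \eqref{factor} through the
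natural isomorphisms
$A_{\mu^c}(\Sigma_c)\to A_{\mu^c}(\Sigma_{\gamma c})$.

For one line $c$ in each orbit, choose $\cO$-bases of all the algebras
$A_{\mu^c}(\Sigma_c)$, and transport them to the other lines. This is well
defined, because $\Gamma_c$ acts trivially. The tensor products of these
bases form a basis of $A_\lambda$ which is permuted by $\Gamma$.
Proposition \ref{perm} now gives (2).

\subsubsection{}
Assume (1). For every open $\Gamma$-stable pro-$p$ subgroup $C$, the module
$\cL^C$ is dual to a direct summand of $\WW^0(\Pi,\psi_E)$. Duality and
periodicity of Tate cohomology give $H^1(\Gamma,\cL^C)=0$, and so
$H^1(\Gamma,\cL)=0$. By \eqref{colim} and Proposition \ref{algebra}, we get
$H^1(\Gamma,A_\lambda)=0$. Since inflation is injective in degree one,
$T^1(A_\lambda)=0$ for all $\lambda$.

Suppose that $\pi$ is exceptional. The letters of $\Sigma$, counted with
their positions, fall into a certain number $N$ of $\Gamma$-orbits. List
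these orbits in an order compatible with the order within each word. In one
of them, two distinct letters have the same reduction. Divide this orbit
into two non-empty sets, the first containing exactly one letter for each
reduction that occurs. We obtain a $\lambda$-cutting $\kappa$, where
$\lambda$ has $N+1$ non-zero parts, whose content has $\Gamma$-fixed
reduction.

Thus $\kappa$ defines a $\Gamma$-invariant ring homomorphism
$A_\lambda\to\FF$. It kills the traces of elements of
$A_\lambda^{\Gamma'}$ but not $1$, so $T^0(A_\lambda)\neq0$. On the other
hand, a cutting fixed by a generator of $\Gamma$ has at most $N$ non-empty
parts. By Lemma \ref{cuttings}, every generator has trace zero on
$A_\lambda$. Lemma \ref{herbrand} gives
$\len T^1(A_\lambda)=\len T^0(A_\lambda)>0$, a contradiction. So (1)
implies (3).
\end{proof}

\section{Tate cohomology of generic representations}
In this section, we prove Theorem \ref{euler} and complete the proof of
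Theorem \ref{criterion}.

\subsection{The supercuspidal case}
We compare Brauer characters on elliptic elements, in the spirit of
\cite{Dat2}. We need the following two results.
\begin{enumerate}
\item[(S)] Let $\pi$ be cuspidal, let $\gamma$ generate $\Gamma$, and give
$\BC(\pi)$ the normalised action. Near an element $g$ whose norm is regular
semisimple, the twisted character $\tr(g\gamma\mid\BC(\pi))$ is a locally
constant function. It is equal to the value of the character $\Theta_\pi$
at the norm of $g$
(\cite[Chapter 1, Proposition 2.2 and Theorem 6.2]{AC}).
\item[(JL)] Let $\mathbb D$ be a central division $F$-algebra of degree
$n$. Two integral cuspidal representations of $G_n(F)$ have the same
reduction if their Jacquet--Langlands transfers to $\mathbb D^\times$ have
the same semisimplified reduction (\cite[Th\'eor\`eme 1.1]{MS2}).
\end{enumerate}

\begin{proposition}\label{supercuspidal}
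Suppose that $\pi$ is cuspidal and that $r_l(\pi)$ is supercuspidal. Then
$L=\WW^0(\Pi,\psi_E)$ is a permutation module, and
$T^0(L)\otimes\FF\simeq r_l(\pi)^{(d)}$.
\end{proposition}
\begin{proof}
By Lemma \ref{binj}, $\pi$ is not exceptional. So $L$ and its submodules
$L^C$ are permutation modules, by the proof of Theorem \ref{equiv}. Put
$\tau=T^0(L)\otimes\FF$. We have $T^1(D_\lambda(L))=0$ by \eqref{commute},
and the only $\Gamma$-fixed cutting of $\Pi$ is the one with
$\lambda=(n)$. By Lemmas \ref{herbrand} and \ref{cuttings},
$D'_\lambda(\tau)$ has dimension one for $\lambda=(n)$ and is zero
otherwise. Thus $\tau$ is irreducible and cuspidal.

After an unramified twist, we may assume that a uniformiser $\varpi$ of $F$
acts trivially on $\pi$, and hence on $\Pi$ and $\tau$. Choose cuspidal
lifts $\pi_1$ of $\tau$ and $\pi_2$ of $r_l(\pi)^{(d)}$, on which $\varpi$
acts trivially. Let $g\in G_n(F)$ be regular elliptic and {\it
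$l$-regular}, which means that the closed subgroup it generates in
$F[g]^\times/\varpi^{\mathbb Z}$ has pro-order prime to $l$. Then $g^d$
generates the same subgroup, so it is regular elliptic too.

Let $\mathfrak A$ be an $\mathfrak o_F$-order in $M_n(F)$ normalised by
$g$, and let $C=1+\varpi^j\mathfrak A\otimes\mathfrak o_E$ with $j$ large.
The element $g$ acts on $L^C$ with finite order prime to $l$, and it
commutes with $\Gamma$. Its eigenspaces $M$ are direct summands of $L^C$,
hence permutation modules. So
$\tr(\gamma\mid M)=\dim T^0(M)\otimes\FF$ for a generator $\gamma$. By
Proposition \ref{jacquet}, $\tr(g\gamma\mid L^C)$ is therefore the value at
$g$ of the Brauer character of $\tau^{C^\Gamma}$. Together with (S), this
gives
$$\Theta_{\pi_1}(g)=\tr(g\gamma\mid L^C)=\Theta_\pi(g^d)
=\Theta_{\pi_2}(g).$$
The last equality holds because the Frobenius twist raises eigenvalues to
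the power $d$.

The $l$-regular elements of $\mathbb D^\times/\varpi^{\mathbb Z}$ form an
open set, in which the regular elements are dense. So the transfers of
$\pi_1$ and $\pi_2$, which factor through a finite quotient of this group,
have the same Brauer character. By (JL), $\tau\simeq r_l(\pi)^{(d)}$.
\end{proof}

\subsection{Supports}
The next proposition is a case of the linkage principle; for $d=l$ compare
\cite{Feng2}. The use of norms of central elements goes back to \cite{TV}
and \cite{Feng1}.

\begin{proposition}\label{support}
Let $V$ be an $M_\lambda(E)\rtimes\Gamma$-stable lattice with $V=V_\ft$. If
$\tau$ is an irreducible representation of $M_\lambda(F)$ with support
$\fs$, and if $\tau^{(d)}$ is a sub-quotient of $T^i(V)$, then
$\ft=b(\fs)$.
\end{proposition}
\begin{proof}
For each supercuspidal $\sigma$ occurring in $\fs$, let $L_\sigma$ be the
Whittaker lattice of the base change of a cuspidal lift of $\sigma$. Put
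$V'=\bigotimes_j\prod_{\sigma\in\fs_j}L_\sigma$, so that
$V'=V'_{b(\fs)}$. By Proposition \ref{supercuspidal} and Lemma
\ref{induction},
$$T^0(V')\otimes\FF\simeq
\Big(\bigotimes_j\prod_{\sigma\in\fs_j}\sigma\Big)^{(d)},$$
and this has $\tau^{(d)}$ as a sub-quotient.

Suppose that $\ft\neq b(\fs)$. Choose $z\in\cZ_\lambda$ which vanishes at
$\ft$ but not at $b(\fs)$. Both points are $\Gamma$-fixed, so we may
replace $z$ by the product of its conjugates and assume it invariant.
Choose an open $\Gamma$-stable pro-$p$ subgroup $C$ of $M_\lambda(E)$ with
$\tau^{C^\Gamma}\neq0$. The function $f=z\cdot1_C$ is compactly supported
and $\Gamma$-invariant, and it acts as $z$ on $C$-fixed vectors. It is thus
topologically nilpotent on $V^C$ and invertible on $V'^C$. By Lemma
\ref{brauer}, its restriction to $M_\lambda(F)$ is nilpotent on
$T^i(V)^{C^\Gamma}$ and invertible on $T^0(V')^{C^\Gamma}$. These modules
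have finite length over $\cO$, and they have the non-zero sub-quotient
$(\tau^{(d)})^{C^\Gamma}$ in common. This is a contradiction.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{euler}]
The modules $D'_\lambda(T^i(L))=T^i(D_\lambda(L))$ have finite length over
$\cO$. The functors $D'_\lambda$ are exact, finite in number, and do not
all vanish on a non-zero module. Hence $T^i(L)$ has finite length. As
$\Gamma$ acts trivially on $L^\tp\simeq\cO$, we have $T^1(L^\tp)=0$. So
$T^1(L)$ has no generic sub-quotient.

Write $[T^i(L)]=x_i^{(d)}$, and fix $\lambda$ and $\fs$. In the
decomposition $r_\lambda(L)=\bigoplus_\ft r_\lambda(L)_\ft$, the supports
which are not $\Gamma$-fixed contribute modules induced from proper
subgroups, and $T^i$ kills these. By \eqref{commute}, Proposition
\ref{support} and the injectivity of $b$, we obtain
\begin{equation}\label{mult}
m_{\lambda,\fs}(x_i)=\len T^i\big(D_\lambda(L)_{b(\fs)}\big).
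\end{equation}
By Lemmas \ref{herbrand} and \ref{cuttings}, $m_{\lambda,\fs}(x_0-x_1)$ is
therefore the number of $\Gamma$-fixed $\lambda$-cuttings of $\Pi$ whose
content reduces to $b(\fs)$.

A cutting of $\Pi$ is fixed if and only if, for each $j$, it cuts all the
words of $\BC(\delta_j)$ at the same places. So the fixed
$\lambda$-cuttings of $\Pi$ correspond bijectively to the
$\lambda$-cuttings of $\pi$, and their contents correspond under base
change. Since $b$ is injective, we are counting the $\lambda$-cuttings of
$\pi$ whose content reduces to $\fs$. Their number is
$m_{\lambda,\fs}(r_l(\pi))$. Lemma \ref{detect} now gives
$x_0-x_1=r_l(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The three conditions are equivalent by Theorem \ref{equiv}. Condition (2)
implies that $T^0$ is free over $\cO/l\cO$ and that $T^1$ vanishes. By
Theorem \ref{euler}, the vanishing of $T^1$ is equivalent to
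\eqref{noexcess}, and for $d=l$ it is condition (1). The last assertion is
Lemma \ref{threshold}.
\end{proof}

\section{Tate cohomology of standard lattices}
In this section, we prove Theorem \ref{standard}, and we keep its
hypothesis throughout. For a lattice $L$, put
$I_m(L)=L\nu^{m-1}\times\cdots\times L$.

\subsection{}
We first locate the co-Whittaker lattice of a discrete series
representation. Closely related lattices are studied by Boyer in
\cite[Section 1.4]{Boy}.

\begin{lemma}\label{steinberg}
Let $\rho$ be an integral cuspidal representation over $K$. Put
$\delta=\St_m(\rho)$ and $I=I_m(\cL(\rho))$. Up to scaling,
$\cL(\delta)=\delta\cap I$. If $I=I_{(1)}\times\cdots\times I_{(k)}$ is a
grouping of consecutive factors, of degrees $\lambda$, then evaluation at
$1$ induces an isomorphism
$D_\lambda(\delta\cap I)\to\bigotimes_iI_{(i)}^\tp$.
\end{lemma}
\begin{proof}
Scale $\cL=\cL(\delta)$ so that it lies in $I$ but not in $\fm I$. By
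Frobenius reciprocity, the map $r_\lambda(\cL)\to\bigotimes_iI_{(i)}$ is
non-zero modulo $\fm$. By Lemma \ref{gg} and (H2), the irreducible
quotients of its image modulo $\fm$ are generic. Hence
$D_\lambda(\cL)\to\bigotimes_iI_{(i)}^\tp$ is non-zero modulo $\fm$. Both
sides have rank one, so it is an isomorphism. If $\lambda$ does not come
from a grouping of the factors, then $D_\lambda(\cL)=0$. So every
$D_\lambda$ kills the kernel of $\cL\otimes\FF\to I\otimes\FF$. This map is
therefore injective, which means that $\cL=\delta\cap I$.
\end{proof}

\subsection{Intertwining operators}
Let $\rho$ and $\rho'$ be cuspidal representations of $G_m(E)$. Let $t$ be
the number of unramified characters fixing $\rho$, and put $q_\rho=q_E^t$.
The twist of $\rho$ by an unramified character $\epsilon$ depends only on
$y=\epsilon(\varpi_E)^t$, and we denote it by $\rho_y$. Let
$\cJ_{\rho',\rho}:\rho'\times\rho\to\rho\times\rho'$ be the standard
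intertwining operator. We use the following facts
(\cite[Section IV.1]{Wal}, \cite{Sha}).
\begin{enumerate}
\item[(J1)] The operator $\cJ_{\rho',\rho}$ is a rational function of the
unramified twist of $\rho'$. It is regular when $\rho'\not\simeq\rho$, and
its poles are simple.
\item[(J2)] There is a constant $c\in\pm p^{\mathbb Z/2}$ such that
$\cJ_{\rho,\rho'}\cJ_{\rho',\rho}=c$ if $\rho'$ is not an unramified twist
of $\rho$, and
$$\cJ_{\rho,\rho'}\cJ_{\rho',\rho}
=c\,\frac{(1-q_\rho^{-1}y)(1-q_\rho^{-1}y^{-1})}{(1-y)(1-y^{-1})}
\qquad\text{if }\rho'=\rho_y.$$
\end{enumerate}

\begin{lemma}\label{integral}
Let $\rho$ be a letter of $\Pi$, let $\rho^\gamma\not\simeq\rho$, and let
$\rho'=\rho^\gamma\nu^i$ with $i\in\mathbb Z$. Then $\cJ_{\rho',\rho}$
induces an isomorphism
$\cL(\rho')\times\cL(\rho)\to\cL(\rho)\times\cL(\rho')$.
\end{lemma}
\begin{proof}
All lattices in $\rho$, or in $\rho'$, are homothetic, since the reductions
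are irreducible. Twist $\rho'$ by the universal unramified character, and
realise the induced modules on $G_{2m}(\mathfrak o_E)$. The intertwining
integral expands as a Laurent series in the twisting variable. Each
coefficient is an integral over a compact set, so it preserves the
lattices. If $\rho'$ is not an unramified twist of $\rho$, this series is a
Laurent polynomial by (J1). Then $\cJ_{\rho',\rho}$ and $\cJ_{\rho,\rho'}$
are integral, and their product is a unit by (J2).

Now suppose that $\rho^\gamma\simeq\rho_u$. Then $u\neq1$, and iterating
$\gamma$ gives $u^d=1$. So $u\equiv1\pmod\fm$, and $\pi$ is exceptional.
Moreover, $E/F$ is ramified. Indeed, an irreducible representation of $W_F$
is multiplicity free on inertia. If $E/F$ were unramified, the distinct
constituents of its restriction to $W_E$ would therefore have distinct
restrictions to inertia.

As $E/F$ is abelian and tame, its ramification index divides $q-1$, so
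$q\equiv1\pmod l$. If $l=2$, then $q_E\equiv1\pmod4$. For otherwise
$q\equiv3\pmod4$ and $E/F$ is totally ramified, hence quadratic, and this
case is excluded. Let $v$ be the valuation of $\cK$ with $v(l)=1$. We have
$v(1-u)\leq1/(l-1)<v(1-q_E)$. Since $\rho'=\rho_y$ with
$y=uq_\rho^{-i}$, it follows that
\begin{equation}\label{ineq}
v(1-y)<v(1-q_\rho).
\end{equation}

The representation $\rho$ is induced from the subgroup on which $t$ divides
${\rm val}\circ\det$. Twist a lattice in the inducing representation by
$Y^{({\rm val}\circ\det)/t}$, and induce it. This gives a family over
$\cO[Y^{\pm1}]$, whose fibre at a unit $y$ is a lattice in $\rho_y$. By
(J1) and the first paragraph, $R(Y)=(1-Y)\cJ_{\rho_Y,\rho}$ is, on each
vector, a Laurent polynomial in $Y$ with integral coefficients.

As $\rho\times\rho$ is irreducible, $R(1)$ is a scalar $\alpha$. The
operator $\cJ_{\rho,\rho_Y}$ is a twist of $\cJ_{\rho_{Y^{-1}},\rho}$, so
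(J2) gives $\alpha^2=c(1-q_\rho^{-1})^2$. Write
$R(Y)=\alpha+(1-Y)R_1(Y)$, with $R_1$ integral. Then
\begin{equation}\label{residue}
\cJ_{\rho_y,\rho}=\frac{\alpha}{1-y}+R_1(y),
\end{equation}
which is integral by \eqref{ineq}. The same holds for $\cJ_{\rho,\rho_y}$.
By \eqref{ineq}, the four factors in (J2) have the same valuation, so the
product of the two operators is a unit.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{standard}]
We first treat one factor $\delta=\St_m(\rho_F)$ of $\pi$. Let
$X=\BC(\delta)$ be as in \eqref{bcst}, and put
$$\cS=\prod_{j=1}^h\cL(\St_m(\rho_j))\subset X,\qquad
\cS_1=\prod_{j=1}^h\cL(\rho_j)\subset\BC(\rho_F).$$
By Lemma \ref{steinberg}, $\cS$ is a saturated submodule of
$\prod_jI_m(\cL(\rho_j))$. Consider any reordering of the $hm$ cuspidal
factors of this product which preserves the order within each word. Its
standard intertwining operator is a composite of operators as in Lemma
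\ref{integral}. So it is an isomorphism of the induced lattices.

\subsubsection{}
We show that $\cS$ is $\Gamma$-stable. The lattice $\gamma\cS_1$ is
isomorphic to the product of the $\cL(\rho_j)$ in another order, and hence
to $\cS_1$. By Schur's lemma, $\gamma\cS_1=a\cS_1$ for a scalar $a$, which
is a unit because $\gamma^d=1$. So $\Gamma$ preserves $\cS_1$, and it acts
on $I'=I_m(\cS_1)$.

A reordering as above identifies $\cS$ with $X\cap I'$. Here $X$ is the
only irreducible generic subrepresentation of $I'\otimes\cK$, so it is
$\Gamma$-stable. The resulting action on $X$ is the normalised one, by
Lemma \ref{cuttings}. Hence $\cS$ is $\Gamma$-stable. We also note that
$\cS^\tp=I'^{\,\tp}$, since $\cS$ is saturated and both sides have rank
one.

\subsubsection{}
We show that each $D_\lambda(\cS)$ is a permutation module. Let $\kappa$ be
a $\lambda$-cutting of $X$. Let $I_{j,i}$ be the product of the lattices of
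the letters in the $i$-th piece of the $j$-th word. Restrict the
intertwining operator $\prod_j\prod_iI_{j,i}\to\prod_i\prod_jI_{j,i}$ to
$\cS$, and evaluate at $1$. This gives a $\cZ_\lambda$-linear map
$$\phi_\kappa:D_\lambda(\cS)\longrightarrow
\bigotimes_i\Big(\prod_jI_{j,i}\Big)^\tp=\bigotimes_{i,j}I_{j,i}^\tp.$$
The target is free of rank one, and the center acts on it through the
content of $\kappa$.

The non-zero graded pieces \eqref{geom} of $D_\lambda(\cS)$ have rank one
and are indexed by the cuttings, whose contents are distinct. So
$\phi_\kappa$ vanishes on the step of the filtration just below the piece
$\kappa$. On the functions in the next step, the intertwining integral
defining $\phi_\kappa$ has compact support. It is taken over the root
subgroups in the blocks from $(j,i)$ to $(j',i')$ with $i<i'$ and $j>j'$,
and it is the integral by which the geometric lemma identifies the piece
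$\kappa$. Therefore $\phi_\kappa$ induces on this piece the tensor product
of the maps
$$D_{\mu^j}\big(\cL(\St_m(\rho_j))\big)\longrightarrow
\bigotimes_iI_{j,i}^\tp,$$
where $\mu^j$ lists the degrees of the pieces of the $j$-th word. These are
isomorphisms by Lemma \ref{steinberg}.

It follows that $\bigoplus_\kappa\phi_\kappa$ is an isomorphism. So
$D_\lambda(\cS)$ is the direct sum of its intersections with the eigenlines
$\cK v_\kappa$ of $\cZ_\lambda$. By Lemma \ref{cuttings}, the group
$\Gamma$ permutes these lines, and the stabiliser of a line acts trivially
on it. Thus $D_\lambda(\cS)$ is a permutation module. By Proposition
\ref{perm}, so is $\cS$, and the case $m=1$ gives the same for $\cS_1$.

\subsubsection{}
We now compute $T^0(\cS)$. By Theorem \ref{euler}, we have
$T^0(\cS_1)\otimes\FF\simeq r_l(\rho_F)^{(d)}$, since the right hand side
is irreducible. Lemma \ref{induction} then gives
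$$T^0(I')\otimes\FF\simeq\big(I_m(\cL(\rho_F))\otimes\FF\big)^{(d)}.$$
By Lemma \ref{steinberg}, this representation contains
$V_0=(\cL(\delta)\otimes\FF)^{(d)}$. Let $V$ be the image in it of
$T^0(\cS)\otimes\FF$. As $\cS^\tp=I'^{\,\tp}$, the quotient by $V$ has zero
top derivative. Every non-zero quotient of $V_0$ has non-zero top
derivative, so $V_0\subset V$. By Theorem \ref{euler}, the representations
$T^0(\cS)\otimes\FF$ and $V_0$ have the same length. Hence
$T^0(\cS)\otimes\FF\simeq V=V_0$.

\subsubsection{}
Finally, $\cS(\Pi)$ is the product of the lattices just considered, for
$\delta=\delta_1,\dots,\delta_r$. So it is stable under the induced action
of $\Gamma$, which is the normalised one by Lemma \ref{cuttings}. By
\eqref{geom}, each $D_\lambda(\cS(\Pi))$ is an iterated extension of
permutation modules, hence a permutation module. By Proposition \ref{perm},
$\cS(\Pi)$ is a permutation module, and $T^1(\cS(\Pi))=0$. The isomorphism
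in the theorem follows from Lemma \ref{induction}, since $T^0$ commutes
with tensor products of permutation modules.
\end{proof}

\section{Examples}
In this section, we compute the excess in Theorem \ref{euler} for a family
of exceptional representations, and we show that Theorem \ref{standard}
fails for Whittaker lattices. We take $d=l$.

\subsection{}
By Tate duality, the class $[\widehat H^i(\WW^0(\Pi,\psi_E))]$ is the
contragredient of $[\widehat H^i(\cL(\Pi^\vee))]=x_i^{(l)}$. The proof of
\eqref{mult} applies to $\cL(\Pi^\vee)$, and with Proposition \ref{algebra}
it gives
\begin{equation}\label{formula}
m_{\lambda,\fs}(x_i)=\len\widehat H^i\big(A_\lambda(\Pi^\vee)_{b(\fs)}\big).
\end{equation}
By Lemma \ref{detect}, this determines both classes for every $\pi$ in
terms of finite commutative algebras. From now on, $E/F$ is ramified. Then
$q\equiv1\pmod l$, and we choose uniformisers with $\varpi_E^l=\varpi_F$.

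\subsection{An exceptional cuspidal representation}\label{ex1}
Let $\chi$ be a character of $E^\times$, of $l$-power order, which is
non-trivial on $\mu_l$. For a generator $\gamma$, we have
$\chi^\gamma=\chi\epsilon$, with $\epsilon$ unramified of order $l$. The
representation
$\Pi=\chi\times\chi\epsilon\times\cdots\times\chi\epsilon^{l-1}$ is the
base change of an exceptional cuspidal representation $\pi$ of $G_l(F)$. We
claim that
\begin{equation}\label{excess}
[\widehat H^1(\WW^0(\Pi,\psi_E))]
=\frac1l\Big(r_l(1\times\cdots\times1)-r_l(\pi)\Big)^{(l)}.
\end{equation}

The algebra $A_\lambda=A_\lambda(\Pi^\vee)$ is reduced, and $\Gamma$ acts
on its points by twisting by the powers of $\epsilon$. An element of the
Bernstein center of a block is an invariant distribution. It is the finite
sum of its restrictions to the sets ${\rm val}(\det g)=j$, and these are
eigenvectors for twisting by $\epsilon$. So $A_\lambda$ is the direct sum
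of its $\Gamma$-eigenspaces, and
$\widehat H^0(A_\lambda)=A_\lambda^\Gamma/lA_\lambda^\Gamma$. For
$\lambda\neq(l)$, the group $\Gamma$ permutes the cuttings freely. Hence
both Tate cohomology groups of $A_\lambda$ have normalised length
$\frac1l\cdot l!/\prod_i\lambda_i!$. For $\lambda=(l)$, the group
$\widehat H^1$ is zero. The right hand side of \eqref{excess} is self-dual
and has the same multiplicities, so the claim follows from \eqref{formula}
and Lemma \ref{detect}. In particular, $\widehat H^1\neq0$, and
$\widehat H^0$ is neither irreducible nor cuspidal.

If $l=2$ and $q\equiv3\pmod4$, we may take $\chi$ quadratic. Then
$\Pi\nu^{1/2}$ is defined over $\mathbb Q$, so the non-vanishing already
occurs for a lattice over the maximal unramified extension of
$\mathbb Z_2$. This case also shows that the hypothesis of Theorem
\ref{standard} is needed. By \eqref{residue} with $y=-1$, the intertwining
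operators between the two induced lattices are integral. They are non-zero
modulo $\fm$, as one sees on functions supported in the open cell. By (J2),
their product is a unit times $(1+q)^2/4$, which lies in $\fm$. So the two
induced lattices are not isomorphic, and $\cS(\Pi)$ is not $\Gamma$-stable.

\subsection{An unramified representation}\label{ex2}
Let $\pi=1\times1$, so that $\Pi=1\times1$, and let $L$ be any stable
lattice in $\Pi$. The group $\Gamma$ acts trivially on $r_{(1,1)}(L)$, by
Remark \ref{trivial}. The element $x={\rm diag}(\varpi_E,1)$ acts on it
with $(x-1)^2=0$. Hence ${\rm diag}(\varpi_F,1)=x^l$ acts as $1+l(x-1)$,
and it acts trivially on the Jacquet module of $\widehat H^0(L)$.

Over $F$, Proposition \ref{algebra} shows that $r_{(1,1)}(\cL(\pi^\vee))$
is isomorphic to $\cO[X]/(X-1)^2$, with ${\rm diag}(\varpi_F,1)$ acting as
$X$. By the duality of Jacquet modules (\cite[II.3.8]{Vig1}), this element
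does not act semisimply on the Jacquet module of
$\WW^0(\pi,\psi_F)\otimes\FF$. So the representations
$\widehat H^0(\WW^0(\Pi,\psi_E))\otimes\FF$ and
$(\WW^0(\pi,\psi_F)\otimes\FF)^{(l)}$ are not isomorphic, although they
have the same semisimplification by Theorem \ref{criterion}.

\end{document}
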